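\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,booktabs}
\usepackage[round,authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\DeclareMathOperator{\Bin}{Bin}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\SFB}{S^{\mathrm{FB}}}
\newcommand{\RP}{R^{\mathrm P}}
\newcommand{\RD}{R^{\mathrm D}}
\title{When Informational Screening Costs Capacity,\\ and How Much}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
An informed advisor must keep voluntary use of a resource within a constraint while agents hold private beliefs. Kuwahara (2026) shows that, for identical agents with full-support beliefs, optimal advice always gives up some beneficial use. Away from a boundary case, we give a necessary and sufficient condition for this conclusion. It allows arbitrary belief distributions, heterogeneous agents, correlated states, and any downward-closed constraint. We also measure the cost. We find the exact order of the harm avoided by a small sacrifice, and the exact worst-case share of beneficial use that efficient advice gives up. Elicitation can destroy almost all welfare.
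\end{abstract}

\section{Introduction}

When does an advisor who must ask for private beliefs prefer to forgo beneficial uses of a scarce resource, and how much is at stake? \citet{K26} studies an advisor who knows which of $n$ agents would gain from use, can only make recommendations, and must keep the number of users at most $k$. Beliefs are independent draws from one atomless distribution with full support. His main theorem says that, whenever coordination is possible, some harmful use is unavoidable, every optimal policy sacrifices beneficial use, and both losses vanish if beliefs are observed. It leaves open whether the sacrifice survives without full support, and it gives no magnitudes.

Our first finding is that the sacrifice depends on the density of beliefs among \emph{unsuitable} agents at the top of the support. Call an agent \emph{thin} if this density vanishes there, and \emph{thick} otherwise. Suppose that all beneficial use can be preserved, and exclude the boundary of the payoff range in which this is so. Then every optimum, for every objective, sacrifices beneficial use exactly when the power to deny access to the thin agents would reduce the harm needed to preserve it (Theorem~\ref{thm:main}). Beliefs that approach certainty are always thin, which explains Kuwahara's result. Beliefs bounded away from certainty can be thin as well.

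Our second finding concerns the terms of the tradeoff. Kuwahara shows that harm avoided per beneficial use forgone is unbounded. We determine its order (Theorem~\ref{thm:rates}). With uniform beliefs, giving up $\delta$ expected beneficial uses reduces harm by order $\delta^{1/4}$ when $k=2$, and by order $\delta^{1/2}$ when $k\ge4$. When $k=3$, the exponent jumps from $1/2$ to $1/3$ as the benefit from use crosses an explicit threshold.

Finally, the total cost can be large. In Kuwahara's three-agent example, with equal gains and losses, optimal advice gives up about $0.06\%$ of beneficial use. For those payoffs the worst case is exactly one half, and welfare can be an arbitrarily small fraction of its observed-belief level (Theorem~\ref{thm:size}).

\paragraph{Related literature.}
The model is due to \citet{K26}. So are three ideas that we use: the incentive characterization, the ceiling that preservation puts on unsuitable use, and the perturbation that shifts screening to high beliefs. Persuasion of privately informed receivers is studied by \citet{KMZL} and \citet{GS}, and \citet{BM} compare observing private information with eliciting it.

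Unsuitable use acts as a payment in the sense of \citet{M81}. Its ceiling resembles a bidder's budget in \citet{LR} and \citet{PV}. Kuwahara handles capacity through reduced-form inequalities \citep{B91,CKM}, and our rates for full-support beliefs use these together with majorization arguments of the kind in \citet{KMS}. For general constraints we instead modify mechanisms directly, using the distribution-preserving resampling of \citet{HL} and \citet{BH}.

Section~\ref{sec:model} describes the environment. Section~\ref{sec:when} characterizes the sacrifice, and Section~\ref{sec:size} measures it. Proofs are in the appendices.

\section{The environment}\label{sec:model}

\subsection{Beliefs, payoffs, and admissible use}

Agent $i\in\{1,\dots,n\}$ is \emph{suitable} ($\theta_i=1$) or \emph{unsuitable} ($\theta_i=0$). Use pays $u_{i+}>0$ in the first case and $-u_{i-}<0$ in the second. Nonuse pays zero. The vector $\boldsymbol\theta$ has any full-support law on $\{0,1\}^n$ and is observed by the advisor. Agent $i$ observes only a belief $p_i\in(0,1)$ with $\Pr\{\theta_i=1\mid p_i\}=p_i$. Given $\boldsymbol\theta$, beliefs are independent and the law of $p_i$ depends only on $\theta_i$. The distribution $F_i$ of $p_i$ is arbitrary and may have atoms and gaps.

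The set of users must belong to a family $\mathcal K$ of \emph{admissible} sets, which contains all singletons and is closed under taking subsets. The family is a \emph{matroid} if, for every set of agents, all its maximal admissible subsets have the same size. In a \emph{symmetric environment}, the pairs $(p_i,\theta_i)$ are independent and identically distributed, payoffs are common, and $\mathcal K$ consists of the sets of size at most $k$, where $1\le k<n$. Kuwahara's theorem concerns symmetric environments with atomless, full-support $F$.

Write $\varepsilon_i=u_{i+}/u_{i-}$ and call $z_i=\varepsilon_ip_i/(1-p_i)$ the agent's \emph{value}. Let $\bar p_i\le1$ and $\bar z_i\le\infty$ be the essential suprema of belief and value. Define
\[
 \rho_{i\theta}(\cdot)=\Pr\{z_i\in\cdot\,,\ \theta_i=\theta\},\qquad
 T_{i\theta}(t)=\Pr\{p_i>t,\ \theta_i=\theta\}.
\]
Then $d\rho_{i1}=(z/\varepsilon_i)\,d\rho_{i0}$. We omit the agent index when it is clear.

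\subsection{Mechanisms and incentives}

The advisor commits to a mechanism with standard Borel report and message spaces. Agents report, receive private messages, and then act freely. A mechanism with a specified Bayesian Nash equilibrium is \emph{feasible} if the set of users is almost surely admissible.

A \emph{rule} is a measurable kernel from beliefs and states to $\mathcal K$. Agent $i$'s \emph{interims} are its selection probabilities given its value, in the suitable and unsuitable states. An agent with value $z$ and interims $(x,y)$ has payoff proportional to $zx-y$. We call $y$ \emph{exposure}. A \emph{schedule} is a nondecreasing function $x:[0,\infty)\to[0,1]$. Put
\[
 Px(z)=\int_0^z[x(z)-x(s)]\,ds,\qquad
 O_i(x)=\int_0^{\bar z_i}[1-x(s)]\,ds,
\]
and call $Px$ the \emph{price} of $x$. A rule is \emph{truthful} if each agent's interims equal $(x_i,Px_i)$ almost everywhere for a schedule $x_i$. It is then \emph{obedient for $i$} if $O_i(x_i)\le1$. This inequality says that no type prefers always using the resource.

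\begin{lemma}\label{lem:ic}
A rule is the outcome of a feasible mechanism if and only if it is truthful and obedient for every agent. These feasible rules form a convex, weakly compact subset of $L^2$.
\end{lemma}

\subsection{Objectives and benchmarks}

\emph{Beneficial use} $S$ and \emph{harm} $R$ are the expected numbers of suitable and unsuitable users. An \emph{objective} is a continuously differentiable function $\Phi(S,R)$ with $\Phi_S\ge0$ and $\Phi_R<0$. Let $\SFB$ be the expected size of a largest admissible set of suitable agents. A rule is \emph{preserving} if $S=\SFB$. When preservation is feasible, let $\RP$ be the least harm of a feasible preserving rule, and define
\[
 G(\delta)=\RP-\min\{R:(S,R)\text{ is feasible and }S\ge\SFB-\delta\}.
\]
Thus $G(\delta)$ is the harm avoided by sacrificing $\delta$. By Lemma~\ref{lem:ic}, the minima exist, and $G$ is concave and nondecreasing with $G(0)=0$.

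\section{When screening sacrifices beneficial use}\label{sec:when}

Agent $i$ is \emph{thin} if
\begin{equation}\label{eq:thin}
 \liminf_{t\uparrow\bar p_i}\frac{T_{i0}(t)}{\bar p_i-t}=0,
\end{equation}
and \emph{thick} otherwise. If $\bar p_i=1$, the ratio is at most $1-F_i(t)$, so the agent is thin. If $\bar p_i<1$, a density tending to zero at $\bar p_i$ makes the agent thin. An atom or a positive limiting density there makes it thick.

Let $\RD$ be the infimum of harm over truthful preserving rules that are obedient for the thick agents. This is the benchmark for an advisor who can deny access to the thin agents.

Call the environment \emph{regular} if some truthful preserving rule has $O_i(x_i)<1$ for every thick agent. Regularity is automatic when all agents are thin. It also holds if preservation is feasible after every $\varepsilon_i$ is multiplied by some $\lambda>1$. Indeed, take that rule and keep each unsuitable selection with probability $1/\lambda$. At the original payoffs, the result is truthful and has $O_i\le1/\lambda$ for all $i$. So as benefits are scaled, regularity excludes at most one point of the range in which preservation is feasible.

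\begin{theorem}[The scope of the capacity cost]\label{thm:main}
Suppose a feasible mechanism exists.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item The minimum of $R$ is zero if and only if some rule that depends only on $\boldsymbol\theta$ selects only suitable agents and selects each $i$, when suitable, with probability at least $1-1/\bar z_i$.
\item If preservation is feasible and the environment is regular, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item every maximizer of every objective has $S<\SFB$;
\item $G(\delta)/\delta\to\infty$ as $\delta\downarrow0$;
\item $\RD<\RP$.
\end{enumerate}
\item If $\mathcal K$ is a matroid, an advisor who observes beliefs attains $(\SFB,0)$ by obedient advice. For every other $\mathcal K$, this fails for some beliefs that admit a feasible mechanism.
\end{enumerate}
\end{theorem}

If preservation is infeasible, (a) holds trivially. If all agents are thin, then $\RD=0$, because selecting a largest admissible set of suitable agents without using reports is truthful. This gives a dichotomy: \emph{with thin agents, either $(\SFB,0)$ is feasible or every optimum sacrifices beneficial use.} If all agents are thick, then $\RD=\RP$. Under the hypotheses of (ii), preservation then maximizes $MS-R$ for all large $M$.

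Kuwahara's theorem is a special case: full support makes every agent thin, and part (i) rules out $R=0$. Parts (i) and (iii) adapt his arguments. The main new content is part (ii).

\paragraph{Why thin agents force a sacrifice.}
Moving toward a rule that ignores an agent's obedience reduces harm but tempts its most confident types to disobey. The advisor can restore obedience by selecting beliefs above a cutoff $t$ more often, at the expense of other users. Per unit of movement, the displacement is of the order of the ratio in \eqref{eq:thin}. For a thin agent it can be made negligible.

\paragraph{Why thick agents do not.}
Any rule that sacrifices $\delta$ can be made preserving, without added harm, by removing the extreme options from each menu. Only obedience at the top can then fail. For a thick agent the failure is of order $\delta$, and regularity allows it to be repaired at a proportional cost.

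\paragraph{The role of regularity.}
This hypothesis cannot be dropped. Appendix~\ref{app:example} constructs an irregular environment with two thick agents in which $G(\delta)\ge c\sqrt\delta$ for small $\delta$.

\section{The size of the cost}\label{sec:size}

\subsection{The return to a small sacrifice}

In a symmetric environment, let $\mu=\E p_i$ and define
\[
 \omega(\delta)=\sup_{0\le t<\bar p}(\bar p-t)\min\Bigl\{1,\frac{\delta}{T_0(t)}\Bigr\},
\]
\[
 \Lambda(p)=\frac{\varepsilon p^2}{(1-p)^2}\,
 \frac{T_1(p)^{k-1}[1-T_1(p)]^{n-k-1}}
      {[\mu+T_0(p)]^{k-1}[1-\mu-T_0(p)]^{n-k-1}}.
\]
Agents are thin exactly when $\omega(\delta)/\delta\to\infty$; otherwise $\omega(\delta)=O(\delta)$. We write $\asymp$ for equality up to positive constant factors.

\begin{theorem}[Sharp rates]\label{thm:rates}
In a symmetric environment, suppose that preservation remains feasible at some larger benefit $u_+$ and that $\RP>0$. Let $\delta\downarrow0$.
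\begin{enumerate}[label=(\roman*),leftmargin=*]
\item If $\bar p<1$ and agents are thin, then $G(\delta)\asymp\omega(\delta)$. In particular, $1-F(p)\asymp(\bar p-p)^\alpha$ with $\alpha>1$ gives $G(\delta)\asymp\delta^{1/\alpha}$.
\item Suppose $F$ is atomless with full support. Suppose that near one it has a density $f(p)\asymp(1-p)^{\alpha-1}$ with $p^2(1-p)f(p)$ nonincreasing. Then $\alpha k>1$, and
\[
 G(\delta)\asymp
 \begin{cases}
 \delta^{\frac1{\alpha+1}}&\text{if $\Lambda(p)\le1$ for all $p$ near one},\\[4pt]
 \delta^{\frac1{\alpha+1}\left(1-\frac1{\alpha k}\right)}&\text{if $\liminf_{p\uparrow1}\Lambda(p)>1$}.
 \end{cases}
\]
\end{enumerate}
\end{theorem}

Every beta distribution meets the density conditions in (ii). Since $\Lambda(p)\asymp(1-p)^{\alpha(k-1)-2}$, the first rate applies when $\alpha(k-1)>2$ and the second when $\alpha(k-1)<2$.

\paragraph{Why there are two rates.}
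Suppose suitable agents are served in decreasing order of belief, followed by unsuitable agents in the same order. Then $\Lambda$ compares the growth of the exposure that truthfulness requires with the growth of the exposure that spare places allow. A sacrifice of $\delta$ lets the advisor cap the schedule at $1-\xi$, with $\xi\asymp\delta^{1/(\alpha+1)}$, for all but the most extreme beliefs. This is always worth order $\xi$. The cap also lowers the highest price by order $\xi^{1-1/(\alpha k)}$ or more. When $\Lambda>1$, spare places are plentiful just below the top, and this larger saving can be used to reduce the exposure of ordinary beliefs.

\subsection{Uniform beliefs}

With uniform beliefs, preservation is feasible at small benefits exactly when $k\ge2$ \citep[Section~6.1]{K26}. Here $\alpha=1$, $T_1(p)=(1-p^2)/2$, and $T_0(p)=(1-p)^2/2$. For $k=3$,
\[
 \Lambda(p)=\varepsilon2^{n-2}\bigl[1-(n-1)(1-p)+O((1-p)^2)\bigr].
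\]
Theorem~\ref{thm:rates} therefore settles every case in the interior of the preserving range:
\begin{center}
\begin{tabular}{lcccc}
\toprule
 &$k=2$&$k=3,\ \varepsilon>2^{2-n}$&$k=3,\ \varepsilon\le2^{2-n}$&$k\ge4$\\
\midrule
Order of $G(\delta)$&$\delta^{1/4}$&$\delta^{1/3}$&$\delta^{1/2}$&$\delta^{1/2}$\\
\bottomrule
\end{tabular}
\end{center}

\subsection{The worst case}

Call a feasible outcome \emph{efficient} if no feasible outcome has more beneficial use and no more harm. Every maximizer of an objective with $\Phi_S>0$ is efficient.

\begin{theorem}[The largest possible cost]\label{thm:size}\leavevmode
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Let $\mathcal K$ be a matroid and $\varepsilon=\max_i\varepsilon_i$. Every efficient outcome satisfies $\SFB-S\le R\le\varepsilon S$, and hence $S\ge\SFB/(1+\varepsilon)$.
\item For all $u_+,u_-,\eta>0$, there is a symmetric environment with these payoffs and atomless, full-support beliefs in which feasible mechanisms exist and all of them satisfy
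\[
 S\le\Bigl(\frac1{1+\varepsilon}+\eta\Bigr)\SFB,\qquad
 u_+S-u_-R\le\eta\,u_+\SFB.
\]
\end{enumerate}
\end{theorem}

In part (ii), observing beliefs would give welfare $u_+\SFB$. The construction has many agents who are slightly pessimistic about use and a few who are slightly optimistic. Capacity is so scarce that the pessimists can be offered almost nothing. Truthfulness and obedience then force the optimists to use the resource almost regardless of their state, and they fill nearly every place.

\section{Conclusion}

The sacrifice of beneficial use requires neither beliefs near certainty, nor symmetry, nor a simple ceiling. It arises when screening can be shifted to confident agents whose unsuitable mass is negligible. The marginal return to the sacrifice depends on the ceiling and on the tail of beliefs, and the total cost of elicitation can approach all of welfare. Two borderline cases remain unclassified: irregular environments with thick agents, and tails for which $\Lambda$ meets neither condition of Theorem~\ref{thm:rates}(ii). In the latter case our proof places $G$ between the two stated rates.

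\appendix

\section{Proofs of implementation}

Throughout, $c$ and $C$ are positive constants that may change from line to line. They depend only on the environment and on objects held fixed. By deleting a selected agent at random, a rule can lower that agent's interims to any smaller nonnegative functions without affecting other agents.

The price operator is linear, and $Px$ is nondecreasing. Replacing $x$ by $\max\{x,d\}$ or $\min\{x,d\}$ cannot raise its price. More precisely, $P\min\{x,d\}=\min\{Px,e\}$, where $e=\int_0^\infty(d-x)_+$. If $\bar z<\infty$, then
\begin{equation}\label{eq:O}
 O(x)=Px(\bar z-)+\bar z[1-x(\bar z-)].
\end{equation}
If $\bar z=\infty$, obedience requires $x(\infty)=1$, and in that case $O(x)=Px(\infty)$.

\begin{proof}[Proof of Lemma~\ref{lem:ic}]
Fix an equilibrium and an agent. A report and an action rule determine a pair $(x,y)$ of state-contingent use probabilities. By conditional independence, this pair does not depend on the true belief. Let $U(z)$ be the supremum of $zx-y$ over these pairs. It is convex, with slopes in $[0,1]$, $U(0)=0$, and $U(z)\ge z-1$. A countable dense set of pairs gives the same supremum, so almost every type obtains $U(z)$. Its suitable interim is therefore a subgradient of $U$ at $z$. Extend these subgradients to a schedule $x$. Then $U(z)=\int_0^zx$, exposure is $Px$, and $O(x)\le1$.

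Conversely, take a truthful and obedient rule. For each agent, choose a full-measure Borel set of values at most $\bar z$ on which the interims equal $(x,Px)$. Treat any other report as a fixed member of that set. Monotonicity makes truthful reporting best among obedient strategies. It yields $\int_0^zx\ge\max\{0,z-1\}$, so constant actions are no better. At a report $r$, these two inequalities read $y\le rx$ and $r(1-x)\le1-y$. They imply $y\le x$, whether $r\le1$ or $r\ge1$. Reversing advice therefore yields $z(1-x)-(1-y)\le(1-x)(z-1)\le\max\{0,z-1\}$.

Convexity follows from linearity. If feasible rules converge in $L^2$, pass to a subsequence along which interims converge almost everywhere and, by Helly's theorem, schedules converge pointwise. Prices then converge pointwise, and Fatou's lemma preserves obedience. The feasible set is thus bounded, closed, and convex, hence weakly compact.
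\end{proof}

For $[0,1]$-valued functions and a given measure, write $u\preceq v$ if $\int(u-\ell)_+\le\int(v-\ell)_+$ for all $\ell\ge0$.

\begin{lemma}\label{lem:resample}\leavevmode
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item If $\int(u-v)_+\le\int(u-d)_+$ with $d\ge0$, then $\min\{u,d\}\preceq v$.
\item If $u\preceq v$, there is $d\in[0,1]$ with $\max\{u,d\}\preceq v$ and $\int\max\{u,d\}=\int v$.
\item Suppose a rule has interims $(x_i',y_i')$. If $x_i\preceq x_i'$ under $\rho_{i1}$ and $y_i\preceq y_i'$ under $\rho_{i0}$ for every $i$, then some rule has interims $(x_i,y_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) and $\ell<d$, use $\int(\min\{u,d\}-\ell)_+=\int(u-\ell)_+-\int(u-d)_+$. For (ii), choose $d$ to equate the integrals. The comparisons at $\ell\ge d$ are unchanged, and for $\ell<d$ the left side equals $\int(v-\ell)$.

For (iii), we use the theorem of \citet{S65}: if $V$ is below $V'$ in increasing convex order, they can be coupled so that $\E[V'\mid V]\ge V$. Apply it to the laws of $x_i(z)$ and $x_i'(z)$ given suitability. Given $z$, draw $V'$ conditional on $V=x_i(z)$, and then draw a suitable value $z'$ conditional on $x_i'(z')=V'$. Then $z'$ has the same law as $z$, and $\E[x_i'(z')\mid z]\ge x_i(z)$. Do the same for the unsuitable state. Resample all agents independently and apply the given rule to the new values. Each agent faces the original distribution of opponents, so its interims are at least $(x_i,y_i)$. Delete the excess.
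\end{proof}

\section{Proof of the characterization}

The first lemma trades beneficial use for the obedience of thin agents. The second reverses the trade.

\begin{lemma}\label{lem:perturb}
Let $\pi$ be a feasible preserving rule with harm $\RP$ and schedules $x_i$. Let $\pi^\circ$ be a truthful preserving rule with harm $R^\circ$ and schedules $x_i^\circ$, where $O_i(x_i^\circ)<1$ for every thick agent. There are $c_0,C>0$ with the following property. Let $\gamma,\eta\in(0,c_0]$, and give each thin agent a belief cutoff $t_i<\bar p_i$, with corresponding value $\zeta_i$, such that
\begin{equation}\label{eq:cutoffs}
\begin{gathered}
 1-F_i(t_i)+\frac{T_{i0}(t_i)}{\bar p_i-t_i}\le c_0\eta,\qquad
 \gamma\le c_0(\bar p_i-t_i),\\
 x_i(\zeta_i)\ge(1-\eta)x_i^\circ(\zeta_i)\quad\text{if }\bar p_i=1.
\end{gathered}
\end{equation}
Then $G(C\gamma\eta)\ge\gamma(\RP-R^\circ-C\eta)$.
\end{lemma}

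\begin{proof}
The constants $C$ below do not depend on $c_0$, which we take sufficiently small.

\emph{Room at the top.} Suppose $i$ belongs to a minimal inadmissible set $J$. When the suitable set is $J\setminus\{i\}$, preservation selects all of it and therefore excludes $i$. Given $\theta_i=0$, this event has positive probability and is independent of $p_i$. If $i$ belongs to no such set, it can be selected exactly when suitable, so minimality of $\RP$ gives it zero exposure. Hence there is $b<1$ with $Px_i\le b$ on $[0,\bar z_i)$ for all $i$.

Let $N$ consist of the agents with $\bar p_i=1$ and the thin agents with $\bar p_i<1$ and $O_i(x_i)=1$. The latter have no atom at $\bar z_i$, so only values below $\bar z_i$ matter. By \eqref{eq:O}, after enlarging $b<1$, they satisfy $x_i\le b$ there.

\emph{New schedules.} Call $i$ \emph{high} if $i\in N$ and $z_i>\zeta_i$, and \emph{low} otherwise. For $i\in N$, put $\Delta_i=\gamma\bar z_i/(\bar z_i-\zeta_i)$ if $\bar z_i<\infty$, and $\Delta_i=0$ otherwise. Define
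\[
 \tilde x_i=
 \begin{cases}
 (1-\gamma)x_i+\gamma(1-\eta)x_i^\circ&\text{at low values},\\
 x_i+\Delta_i&\text{at high values}.
 \end{cases}
\]
This function is nondecreasing, by $\Delta_i\ge\gamma$ or by the last condition in \eqref{eq:cutoffs}. At low values its price is the same combination of prices. At high values the pair $(\tilde x_i,P\tilde x_i)$ exceeds $(x_i,Px_i)$ by at most
\[
 e_i(1)=\Delta_i,\qquad e_i(0)=\zeta_i(\Delta_i+\gamma)
\]
in the respective states. Both numbers are at most $C\gamma/(\bar p_i-t_i)\le Cc_0$, so $\tilde x_i\le1$. Moreover, $T_{i1}\le CT_{i0}$ whenever $\Delta_i>0$, so
\begin{equation}\label{eq:displace}
 \E[e_i(\theta_i)\one_{\{i\text{ high}\}}]\le Cc_0\gamma\eta.
\end{equation}

We check obedience. If $\bar z_i=\infty$, then $O_i(\tilde x_i)\le b+\gamma\zeta_i\le1$. For other $i\in N$, we have $O_i(\tilde x_i)\le1+\gamma\zeta_i-\Delta_i(\bar z_i-\zeta_i)\le1$. For $i\notin N$,
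\[
 O_i(\tilde x_i)\le(1-\gamma)O_i(x_i)+\gamma[O_i(x_i^\circ)+\eta\bar z_i]\le1,
\]
because either $O_i(x_i)<1$ or $O_i(x_i^\circ)<1$.

\emph{Implementation.} Randomize between two procedures.
\begin{enumerate}[leftmargin=*]
\item With probability $1-\gamma$, draw a set from $\pi$. If exactly one agent $i$ is high and it is not selected, replace the set by $\{i\}$ with probability $4e_i(\theta_i)/(1-b)$.
\item With probability $\gamma$, proceed as follows. If someone is high, draw from $\pi$ and keep only the high agents. Otherwise use $\pi^\circ$ with probability $1-\eta$, and select one uniformly random agent with probability $\eta$.
\end{enumerate}
Every selected set is admissible. Conditioning on $(p_i,\theta_i)$ multiplies the probability of an event about other agents by at most $C$. In particular, the conditional probability $m$ that another agent is high is at most $Cc_0\eta$.

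Let $q$ and $q^\circ$ be an agent's interims under $\pi$ and $\pi^\circ$ at its value and state. A high agent is never removed from a draw of $\pi$, and $q\le b$ whenever $e_i(\theta_i)>0$. It is therefore selected with probability at least
\[
 q+(1-\gamma)(1-q-m)\frac{4e_i(\theta_i)}{1-b}\ge q+e_i(\theta_i).
\]
By \eqref{eq:displace}, a low agent is selected with probability at least
\[
 (1-\gamma)q-Cc_0\gamma\eta
 +\gamma\Bigl[(1-\eta)(q^\circ-m)+\frac{\eta(1-m)}n\Bigr]
 \ge(1-\gamma)q+\gamma(1-\eta)q^\circ.
\]
Deleting the excess gives a feasible rule with interims $(\tilde x_i,P\tilde x_i)$. By \eqref{eq:cutoffs} and \eqref{eq:displace}, it has $S\ge\SFB-C\gamma\eta$ and $R\le(1-\gamma)\RP+\gamma R^\circ+C\gamma\eta$.
\end{proof}

Define $\omega_i$ as in Section~\ref{sec:size}, using agent $i$'s distribution.

\begin{lemma}\label{lem:clip}
For every feasible rule with $S\ge\SFB-\delta$, there is a truthful preserving rule with no more harm and with $O_i\le1+C\omega_i(\delta)$ whenever $\bar p_i<1$. The constant does not depend on the rule.
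\end{lemma}

\begin{proof}
Whenever the rule selects fewer suitable agents than possible, replace its selection by a largest admissible set of suitable agents. This happens with probability at most $\delta$ and gives a preserving rule. Fix an agent, with old interims $(x,y)$, where $y=Px$, and new interims $(x',y')$. Then $\int(x-x')_+d\rho_1\le\delta$ and $\int(y-y')_+d\rho_0\le\delta$.

Choose $d_1\in[0,1]$ so that $w_1=(x-d_1)_+$ satisfies $\int w_1\,d\rho_1=\int(x-x')_+d\rho_1$. By Lemma~\ref{lem:resample}(i)--(ii), putting a floor under $\min\{x,d_1\}$ gives a schedule $x^1\preceq x'$ with the same integral as $x'$. It satisfies $x^1\ge x-w_1$ and $Px^1\le y$.

Next choose $d_2\in[0,1]$ so that $w_2=(x^1-d_2)_+$ satisfies
\[
 \int Pw_2\,d\rho_0=\int(Px^1-y')_+d\rho_0\le\delta.
\]
This is possible by continuity, since $Pw_2=Px^1$ at $d_2=0$ and $Pw_2=0$ at $d_2=1$. Put $x^2=x^1-w_2+\E[w_2\mid\theta=1]$. We have subtracted a nondecreasing function with mean zero, which lowers the $\rho_1$-integral over every upper interval. Thus $x^2$ is a schedule with $x^2\preceq x^1$ and the same integral. Its price is $\min\{Px^1,e\}$ for some $e$, so $Px^2\preceq y'$ by Lemma~\ref{lem:resample}(i). Part (iii) of that lemma implements $(x^2,Px^2)$ for all agents at once. The resulting rule is truthful and preserving, and $Px^2\le y$.

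It remains to bound $O(x^2)$ when $\bar p<1$. We claim that, for nondecreasing $w$ with values in $[0,1]$ on $[0,\bar z)$,
\begin{equation}\label{eq:layer}
 \int w\,d\rho_0\le C\delta\quad\Longrightarrow\quad\int_0^{\bar z}w\,dz\le C\omega(\delta).
\end{equation}
Let $t_\ell$ be the belief at the lower end of $\{w>\ell\}$, or $\bar p$ if that set is empty. Then $\int_0^1T_0(t_\ell)\,d\ell\le C\delta$, while $\bar p-t_\ell\le\omega(\delta)[1+T_0(t_\ell)/\delta]$. Integrating over $\ell$ proves the claim, because values are Lipschitz in beliefs on $[0,\bar p]$.

Since $d\rho_1/d\rho_0$ is increasing, $\E[w_1\mid\theta=0]\le\E[w_1\mid\theta=1]$. Hence \eqref{eq:layer} gives $O(x^1)\le1+C\omega(\delta)$. Next,
\[
 O(x^2)-O(x^1)=\int_0^{\bar z}w_2\,dz-\bar z\,\E[w_2\mid\theta=1]\le C\int_0^{\bar z}Pw_2\,dz.
\]
By linearity, it suffices to verify this inequality for the indicator of an upper interval with endpoint $\tau\le\bar z$. Because $\rho_1([0,\tau])\le\tau/\varepsilon$, the left side is then at most $\min\{\bar z-\tau,C\tau\}\le C\tau(\bar z-\tau)$. The integral on the right equals $\tau(\bar z-\tau)$. Applying \eqref{eq:layer} to $Pw_2$ completes the proof.
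\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\emph{Part (i).} If $Px(z)=0$, then $x$ is constant on $(0,z]$. Thus $R=0$ makes each $x_i$ equal to a constant $g_i$, both on $(0,\bar z_i)$ and almost everywhere. Obedience gives $g_i\ge1-1/\bar z_i$. Averaging the rule over beliefs given $\boldsymbol\theta$ yields the required rule. Conversely, such a rule is feasible by Lemma~\ref{lem:ic}.

\emph{Part (ii).} Under (b), moving from any feasible preserving outcome to one attaining $G(\delta)$ raises $\Phi$ by at least $cG(\delta)-C\delta$. This is positive for small $\delta$, proving (a). If (b) fails, concavity gives $G(\delta)\le M\delta$ for some $M$ and all $\delta$. Then $(\SFB,\RP)$ maximizes $MS-R$, so (a) fails.

Suppose (c) holds. Take a rule in the definition of $\RD$ with harm below $\RP$, and mix in a little of the rule supplied by regularity. This gives $\pi^\circ$ as in Lemma~\ref{lem:perturb}, with $R^\circ<\RP$. For each small $\eta$, thinness supplies cutoffs satisfying \eqref{eq:cutoffs} for all small $\gamma$; when $\bar p_i=1$, we also use $x_i(\infty)=1$. Therefore
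\[
 \lim_{\delta\downarrow0}\frac{G(\delta)}\delta\ge\frac{\RP-R^\circ-C\eta}{C\eta}.
\]
Letting $\eta\downarrow0$ proves (b).

Conversely, apply Lemma~\ref{lem:clip} to a rule attaining $G(\delta)$. Each thick agent then has $O_i\le1+C\delta$. Mixing in the rule supplied by regularity, with weight $C\delta$, restores their obedience. Thus $\RD\le\RP-G(\delta)+C\delta$ for small $\delta$, and (b) implies (c).

\emph{Part (iii).} Draw from a feasible rule, discard unsuitable agents, and extend the remainder to a maximal admissible set of suitable agents. In a matroid this attains $(\SFB,0)$. Advice to use reveals suitability. The new suitable interim $x'$ is at least $x$, so $z[1-x'(z)]\le O(x)\le1$, and advice not to use is obeyed.

If $\mathcal K$ is not a matroid, some set $J$ has a maximal admissible subset $I$ that is not of largest size. Make agents independent. Give each member of $I$ the sure belief $1-\sigma$, and every other agent the sure value one. Selecting the suitable members of $I$ is feasible. When the suitable set is $J$, preservation must exclude a member of $I$. This event has probability bounded away from zero as $\sigma\downarrow0$. Some member of $I$ therefore has $z(1-x)>1$ for small $\sigma$, and prefers always using the resource even if beliefs are observed.\qed

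\subsection{An irregular environment}\label{app:example}

Take two independent agents and a ceiling of one. Agent~2 has the sure belief $1/2$ and $\varepsilon_2=15$. For agent~1, let $A(z)=\rho_1((z,\infty))$ be smooth and strictly decreasing on $[0,3]$, with
\[
 A(0)=\tfrac12,\quad A'(0)=0,\quad A''(\tfrac32)=0,\quad A(2)=\tfrac1{50},\quad A(3)=0,\quad A'(3)<0,
\]
and with $A(z)\ge(2-z)/5$, where equality holds exactly at $z=3/2$. Choose $\varepsilon_1$ so that $d\rho_0=(\varepsilon_1/z)\,d\rho_1$ has mass $1/2$. Then $\varepsilon_1\le3$. Write $B(z)=\rho_0((z,\infty))$. Both agents are thick.

In a truthful preserving rule, agent~1's schedule is almost everywhere $\frac12+\frac12\Pr\{\tau\le z\}$ for some random $\tau\in[0,3]$. Let $q=\Pr\{\tau=3\}$ and $M=\E[\tau\one_{\{\tau<3\}}]$. Exposure is at most $1/2$, so $M\le1$. Agent~1's obedience is $M+3q\le2$. Conversely, any such $\tau$ is implemented by letting agent~1 win against a suitable agent~2 when it is suitable and $\tau\le z_1$, and supplying its exposure when neither is suitable. The least harm is $\frac12\E[\tau B(\tau)]$. A suitable agent~2 is excluded with probability
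\[
 \E A(\tau)\ge\tfrac15(2-2q-M)\ge\tfrac1{15}.
\]
Its obedience requires equality. Hence preservation is feasible precisely with $q=1/3$ and $\tau=3/2$ otherwise.

Split the atom at $3/2$ equally between $3/2\pm s$. This leaves $q$ and $M$ unchanged and raises $\E A(\tau)$ by $O(s^4)$. It lowers harm by at least $cs^2$, because $(zB)''=B'+\varepsilon_1A''<0$ at $3/2$. Now consider the rule that selects agent~1 when $z_1>2$ or when it alone is suitable, and otherwise selects agent~2 if suitable. It is truthful and has $O_1=1$. It excludes a suitable agent~2 with probability $A(2)+B(2)\le1/20$. Mixing it in with weight $Cs^4$ restores feasibility. Thus $G(Cs^4)\ge cs^2$, although $\RD=\RP$.

\section{Proof of the sharp rates}

\subsection{Proof of Theorem~\ref{thm:rates}(i) and a common lower bound}

Put $r(t)=T_0(t)/(\bar p-t)$. In both parts of the theorem, $1-F(t)\le Cr(t)$. Apply Lemma~\ref{lem:perturb} with $\pi^\circ$ the uniform lottery among suitable agents, up to capacity. This rule has no harm and a constant schedule below one. Whenever $r(t)$ is below a small constant, we may take $\eta=Cr(t)$ and $\gamma=c\min\{\bar p-t,\delta/r(t)\}$. In part (ii) such $t$ are near one, so the last condition in \eqref{eq:cutoffs} holds. We obtain
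\[
 G(\delta)\ge c\min\{\bar p-t,\ \delta/r(t)\}.
\]
For the remaining $t$, the minimum is $O(\delta)=o(\omega(\delta))$. Hence $G(\delta)\ge c\,\omega(\delta)$. In part (ii), this reads $G(\delta)\ge c\,\delta^{1/(\alpha+1)}$.

For the upper bound in (i), apply Lemma~\ref{lem:clip} to a rule attaining $G(\delta)$. Feasibility at a larger benefit supplies a truthful preserving rule with $O_i<1$ for all $i$. Mixing it in with weight $C\omega(\delta)$ gives $\RP\le\RP-G(\delta)+C\omega(\delta)$.\qed

\subsection{Capacity inequalities}

Assume the hypotheses of part (ii). Random relabeling lets us use one common schedule, which we take right-continuous. Put $h(u)=\E\min\{k,\Bin(n,u)\}/n$, so that $h'(u)=\Pr\{\Bin(n-1,u)<k\}$. Define
\[
\begin{gathered}
 A(z)=\rho_1((z,\infty)),\qquad B(z)=\rho_0((z,\infty)),\\
 X=h'(A),\qquad Y=h'(\mu+B),\qquad b=h'(\mu)\in(0,1).
\end{gathered}
\]
For $z\ge1$, we have $A\asymp z^{-\alpha}$, $B\asymp z^{-\alpha-1}$, and $1-X\asymp z^{-\alpha k}$. Since $-h''(u)$ is proportional to $u^{k-1}(1-u)^{n-k-1}$, we also have $z\,dX=\Lambda\,dY$.

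By \citet[Theorem~2]{K26}, an obedient schedule $x$ with price $y$ is the common schedule of a feasible rule if and only if
\begin{equation}\label{eq:border}
 \int_s^\infty x\,d\rho_1+\int_t^\infty y\,d\rho_0\le h(A(s)+B(t))\qquad(0\le s,t\le\infty).
\end{equation}
We compare this with the two families of inequalities
\begin{align}
 \int_s^\infty x\,d\rho_1&\le\int_s^\infty X\,d\rho_1=h(A(s)),\label{eq:C1}\\
 \int_t^\infty y\,d\rho_0&\le\int_t^\infty Y\,d\rho_0=h(\mu+B(t))-h(\mu).\label{eq:C0}
\end{align}
A feasible schedule with $S\ge\SFB-\delta$ satisfies \eqref{eq:C1} and violates \eqref{eq:C0} by at most $\delta/n$. Conversely, the two families imply \eqref{eq:border}, with slack at least
\begin{equation}\label{eq:gap}
 \int_0^{B(t)}[h'(A(s)+u)-h'(\mu+u)]\,du\ge0.
\end{equation}
We use four further facts.

\emph{Interpolation.} On an interval where $x$ is constant, the left side of \eqref{eq:C1} is affine in $A(s)$ and the right side is concave. It therefore suffices to check the endpoints. The same holds for \eqref{eq:C0}.

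\emph{Floors.} Let $x$ be bounded and nondecreasing, possibly negative, and satisfy $x(\infty)=1$ and \eqref{eq:C1}. Replace it by $\max\{x,d\}$, with $d$ chosen to make \eqref{eq:C1} tight at zero. By interpolation, \eqref{eq:C1} still holds. Then $\int_0^s(x-X)\,d\rho_1\ge0$ for all $s$, so the new function is at least $b$. Its price has not risen. If \eqref{eq:C0} holds, the price is at most $b$, so the new schedule is obedient, feasible, and preserving. Consequently, for any such $x$ with price $y$ satisfying \eqref{eq:C0},
\begin{equation}\label{eq:value}
 \RP\le n\int y\,d\rho_0.
\end{equation}

\emph{Weights.} For large $z$, the density of $z^{-2}dz$ with respect to $\rho_0$ is $\psi=1/[\varepsilon p^2(1-p)f(p)]$, which is nondecreasing. The density of $dz$ with respect to $\rho_1$ is $\varepsilon z\psi$, also nondecreasing. A nonnegative nondecreasing weight is a mixture of indicators of tails. So if all tail integrals of a function beyond a large cutoff are nonnegative under $\rho_0$, the same is true under $z^{-2}dz$. Likewise nonnegativity passes from $\rho_1$ to $dz$. All integrals to which we apply this converge absolutely.

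\emph{Caps.} For a feasible schedule, \eqref{eq:C1} gives $[1-x(s)]A(s)\ge A(s)-h(A(s))\ge cA(s)^{k+1}$. Thus $1-x(s)\ge cs^{-\alpha k}$ for $s\ge1$, and obedience forces $\alpha k>1$. For small $\xi>0$, define
\[
 x^\xi=\min\{x,1-\xi\},\qquad w=x-x^\xi,\qquad\phi(\xi)=\xi^{1-1/(\alpha k)}.
\]
The measure $dw$ has mass $\xi$. It is supported on $[z_\xi,\infty)$, where $z_\xi=\inf\{z:x(z)\ge1-\xi\}\ge c\,\xi^{-1/(\alpha k)}$, uniformly over feasible schedules.

\subsection{The upper bounds in Theorem~\ref{thm:rates}(ii)}

Let $x$ attain $G(\delta)$. Since $\int z\,dw\le1$, at least half the mass of $dw$ lies in $[1,2/\xi]$. Hence
\[
 \int Pw\,d\rho_0=\int zB(z)\,dw(z)\ge c\,\xi^{\alpha+1}.
\]
Choose $\xi=C\delta^{1/(\alpha+1)}$ to make this at least $\delta/n$. Then $Px^\xi$ satisfies \eqref{eq:C0} for $t\le z_\xi$, and for larger $t$ by interpolation. We must now lift the limit of $x^\xi$ back to one.

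Given $s_0$, define $s_1$ by $A(s_1)=A(s_0)/2$. Let $e\ge0$ be nonincreasing and integrable, with $e=2\xi$ on $[0,s_1)$. The function $x^\xi+\xi-e$ is nondecreasing and tends to one. It satisfies \eqref{eq:C1} for $s\le s_0$, because
\[
 \int_s^\infty(\xi-e)\,d\rho_1\le\xi[2A(s_1)-A(s)]\le0.
\]
Its price exceeds $Px^\xi$ by at most $E=\int_0^\infty e$. Preservation at a larger benefit supplies a schedule that tends to one, satisfies \eqref{eq:C1}, and has slack at least $cB(t)$ in \eqref{eq:C0}. Mix it in with weight $CE$. We obtain a bounded nondecreasing function $\hat x$, with limit one and price $\hat y$, that satisfies \eqref{eq:C0} for all $t$ and \eqref{eq:C1} for $s\le s_0$. Moreover,
\begin{equation}\label{eq:lift}
 n\int\hat y\,d\rho_0\le\RP-G(\delta)+CE.
\end{equation}

\emph{A bound for every $\Lambda$.} Choose $s_0$ with $1-X(s_0)=\xi$, and set $e=1-X$ on $[s_1,\infty)$. Then $x^\xi+\xi-e\le X$ above $s_0$, so $\hat x$ satisfies \eqref{eq:C1} everywhere. Also $E\le C\phi(\xi)$. By \eqref{eq:value} and \eqref{eq:lift}, $G(\delta)\le C\phi(\xi)$. This is the upper bound in the second case.

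\emph{The bound when $\Lambda\le1$.} Fix $s_0$, independently of $\delta$, beyond which $\Lambda\le1$ and the weights are monotone. Set $e=0$ on $[s_1,\infty)$, so that $E\le C\xi$. We rearrange $\hat y$ to obtain the missing inequalities in \eqref{eq:C1}.

For $z'\ge s_0$ with $Y(z')\ge\hat y(s_0)$, define the nondecreasing function
\[
 y^*=\hat y\ \text{ on }[0,s_0),\qquad
 y^*=\hat y(s_0)\ \text{ on }[s_0,z'),\qquad
 y^*=Y\ \text{ on }[z',\infty).
\]
Such $z'$ exist because \eqref{eq:C0} gives $\hat y(s_0)<b$. At the smallest one, $y^*\ge Y$ above $s_0$, so $\int y^*d\rho_0\ge\int\hat y\,d\rho_0$. For large $z'$ the reverse inequality holds, since \eqref{eq:C1} at $s_0$ prevents $\hat x$, and hence $\hat y$, from being constant above $s_0$. Choose $z'$ to give equality. By interpolation, $y^*$ satisfies \eqref{eq:C0}. Furthermore,
\begin{equation}\label{eq:tails}
 \int_t^\infty(y^*-\hat y)\,d\rho_0\ge0\quad\text{for all }t,\text{ with equality for }t\le s_0.
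\end{equation}
Below $z'$ this follows from $y^*\le\hat y$, and above $z'$ from \eqref{eq:C0}.

The identity $(z^{-1}\int_0^z\hat x)'=\hat y/z^2$ gives
\[
 \hat x(z)=1+\frac{\hat y(z)}z-\int_z^\infty\frac{\hat y(r)}{r^2}\,dr.
\]
Define $x^*$ from $y^*$ by the same formula. Then $z\,dx^*=dy^*$, $x^*(\infty)=1$, and $x^*-\hat x$ is constant below $s_0$. Hence $x^*$ is bounded and nondecreasing with price $y^*$. For $s\le s_0$,
\[
 \int_s^\infty(x^*-\hat x)\,d\rho_1
 =\frac1\varepsilon\int_s^\infty(y^*-\hat y)\,d\rho_0
 -\int_s^\infty\!\!\int_z^\infty\frac{y^*(r)-\hat y(r)}{r^2}\,dr\,d\rho_1(z)\le0,
\]
by \eqref{eq:tails} and the fact on weights. For $z\ge z'$, the condition $\Lambda\le1$ gives
\[
 1-x^*(z)=\int_z^\infty\frac{dY(r)}r\ge1-X(z).
\]
So $x^*$ satisfies \eqref{eq:C1} below $s_0$ and above $z'$, and in between by interpolation. Now \eqref{eq:value} and \eqref{eq:lift} give $G(\delta)\le C\xi$. This completes the first case.

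\subsection{The lower bound when $\liminf\Lambda>1$}

Let $x$, with price $y$, be a feasible preserving schedule with harm $\RP$. Fix $\sigma\in(0,1)$ and $s_0$ so that $(1-\sigma)\Lambda\ge1$ and the weights are monotone beyond $s_0$. We modify $x$ in four steps.

\emph{Step 1: a cap creates slack.} For $z\ge s_0$,
\begin{align*}
 b-Y(z)&\le(1-\sigma)\int_z^\infty r\,dX(r)
 =(1-\sigma)\Bigl\{z[1-X(z)]+\int_z^\infty(1-X)\,dr\Bigr\},\\
 b-y(z)&\ge y(\infty)-y(z)=z[1-x(z)]+\int_z^\infty(1-x)\,dr.
\end{align*}
By \eqref{eq:C1}, $\int_t^\infty z(X-x)\,d\rho_0=\varepsilon\int_t^\infty(X-x)\,d\rho_1\ge0$. By the fact on weights, $\int_z^\infty(X-x)\,dr\ge0$ as well. Therefore
\[
 \int_t^\infty(b-Y)\,d\rho_0\le(1-\sigma)\int_t^\infty(b-y)\,d\rho_0\qquad(t\ge s_0).
\]
The capped price satisfies both $Px^\xi\le y$ and $Px^\xi\le b-\xi z_\xi\le b-c\phi(\xi)$. Average these bounds with weights $1-\sigma$ and $\sigma$. It follows that $Px^\xi$ has slack at least $c_1\phi(\xi)B(t)$ in \eqref{eq:C0} for $t\ge s_0$, for some fixed $c_1>0$.

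\emph{Step 2: pooling reduces harm.} Since $zB(z)\to0$ and $y$ is eventually positive, we can fix $s_1>s_0$ with $2s_1B(s_1)\le\int_{s_0}^{s_1}y\,d\rho_0$. Let $\bar x$ be the $\rho_1$-average of $x$ on $[0,s_1)$. For $\xi$ small enough that $z_\xi>s_1$, put
\[
 \gamma=c_1\phi(\xi)/s_1,\qquad x^1=x^\xi+\gamma(\bar x-x)\one_{[0,s_1)}.
\]
The price falls by $\gamma y$ below $s_1$ and rises by at most $\gamma s_1$ above it. Thus \eqref{eq:C0} holds for $t\ge s_0$ by Step~1. For $t\le s_0$, its left side falls by at least $\gamma s_1B(s_1)$. In particular, harm is at most $\RP-c\phi(\xi)$.

\emph{Step 3: restoring the top.} Put $\beta=(1-b)/4$ and $z^*=\beta/\xi$. The function $x^1+w\one_{[z^*,\infty)}$ is nondecreasing and tends to one. It satisfies \eqref{eq:C1}, because it is at most $x+\gamma(\bar x-x)\one_{[0,s_1)}$. The added price is zero below $z^*$. Above $z^*$ it is at most $\xi z^*+\int_{z^*}^\infty(1-x)\le2\beta$ for small $\xi$. Add a floor to make \eqref{eq:C1} tight at zero, and call the result $x^2$. Then $x^2\ge b$ and $Px^2\le b+2\beta$. It violates \eqref{eq:C0} by at most $2\beta\min\{B(t),B(z^*)\}$.

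\emph{Step 4: making room.} Fix $s_2<s_3$, independently of $\xi$, such that
\[
 h'(A(s_2)+B(s_2))\ge b+3\beta,\qquad A(s_3)+s_3B(s_3)\le A(s_2)/2.
\]
Let $\eta=4\beta B(z^*)/A(s_2)\le C\xi^{\alpha+1}$ and $x^3=x^2-\eta\one_{[0,s_3)}$. This raises the price by $\eta s_3$ above $s_3$. For small $\xi$, we have $z^*\ge s_2$, $\eta\le b$, and $\eta s_3\le\beta$. Thus $x^3$ is a schedule with $O(x^3)\le b+3\beta<1$.

For $s\le s_2$, the last change lowers the left side of \eqref{eq:border} by at least $\eta A(s_2)/2=2\beta B(z^*)$, which removes any violation. For $s\ge s_2$, the violation of \eqref{eq:C0} is at most $3\beta\min\{B(t),B(s_2)\}$, and the slack \eqref{eq:gap} is at least this large. Hence $x^3$ is feasible, with
\[
 S\ge\SFB-C\xi^{\alpha+1},\qquad R\le\RP-c\phi(\xi)+C\xi^{\alpha+1}.
\]
Therefore $G(C\xi^{\alpha+1})\ge c\phi(\xi)$, which completes the proof of Theorem~\ref{thm:rates}.\qed

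\section{Proof of the worst-case bounds}

\begin{proof}[Proof of Theorem~\ref{thm:size}(i)]
Take an efficient rule. Suppose that, with positive probability, some agent $i$ is suitable, unselected, and can be added admissibly. Adding it whenever possible gives a suitable interim $x_i'\ge x_i$ with a larger integral. By Lemma~\ref{lem:resample}(ii), some $\max\{x_i,d\}\preceq x_i'$ has that larger integral. This schedule is obedient and has no higher price than $x_i$. Lemma~\ref{lem:resample}(iii) implements it with all other schedules unchanged, contradicting efficiency.

So almost surely no suitable agent can be added to the selected set. That set is then a maximal admissible subset of its union with the suitable agents. In a matroid it is therefore at least as large as every admissible set of suitable agents, which gives $S+R\ge\SFB$. Finally, $Px_i(z)\le zx_i(z)$ and $z\,d\rho_{i0}=\varepsilon_i\,d\rho_{i1}$ give $R\le\varepsilon S$.
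\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}(ii)]
Fix a small $\sigma>0$. With probability $\sigma^2$, the value is uniform on $[1+\sigma,1+2\sigma]$. With probability $\sigma^3$, the belief is uniform on $(0,1)$. Otherwise the value is uniform on $[1-\sigma^2,1]$. Let $k=\lceil n(\sigma^2+4\sigma^3)\rceil$ and take $n$ large. Then $\SFB/k\to1$, because $\mu>\sigma^2+4\sigma^3$.

We first show feasibility. Make every agent with $z\ge1$ a candidate. Make each other suitable agent a candidate independently with probability $2\sigma^3$. Select as many candidates as fit, starting with the suitable agents with $z\ge1$ in decreasing order. An agent is a candidate with probability at most $\sigma^2+3\sigma^3$. So a candidate's selection probability tends to one as $n\to\infty$, uniformly in its value and state.

A suitable agent with $z\ge1$ is selected with probability $X(z)=\Pr\{\Bin(n-1,A(z))<k\}$, where $A(z)=\rho_1((z,\infty))=O(1/z)$. Markov's inequality for the second factorial moment gives $1-X\le n^2A^2/[k(k-1)]$. By dominated convergence, $\int_1^\infty(1-X)\to0$. Let $x=\sigma^3$ on $[0,1)$ and $x=X$ on $[1,\infty)$. For large $n$, this schedule has $Px\le O(x)\le1-\sigma^3/2$, and its price vanishes below one. Deleting excess selections therefore implements it.

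Now take any feasible mechanism and symmetrize it, obtaining a schedule $x$. The following constants depend only on $\varepsilon$. The bound $S\le k$ gives $x(1-\sigma^2)\le C\sigma^2$. Obedience gives
\[
 1\ge(1-\sigma^2)(1-C\sigma^2)+\sigma[1-x(1+\sigma)],
\]
so $x(1+\sigma)\ge1-C\sigma$. Hence
\[
 Px(1+\sigma)\ge(1-\sigma^2)[x(1+\sigma)-x(1-\sigma^2)]\ge1-C\sigma.
\]
An agent with value $z$ is unsuitable with probability $\varepsilon/(z+\varepsilon)$. The values in $[1+\sigma,1+2\sigma]$ alone therefore give $R\ge(1-C\sigma)k\varepsilon/(1+\varepsilon)$. Since $S+R\le k$,
\[
 S\le\Bigl(\frac1{1+\varepsilon}+C\sigma\Bigr)k,\qquad u_+S-u_-R\le C\sigma u_+k.
\]
Choose $\sigma$ small and then $n$ large.
\end{proof}

\end{document}
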